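\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[MHD with mixed dissipation at all Reynolds numbers]
{Stability of a uniform magnetic field for the 3D MHD equations with mixed partial dissipation at all Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D incompressible magnetohydrodynamic (MHD) equations near a uniform magnetic field, when viscosity and magnetic diffusion may both be degenerate and may act in different directions. We prove that the field is globally stable under smooth localized perturbations whose admissible size does not depend on the Reynolds number. For the system of Wu and Zhu, with horizontal viscosity and vertical magnetic diffusion, this gives global solutions for data of size $c\alpha$ around a field of strength $\alpha\ge1$ in any non-vertical direction. In particular, every smooth localized datum generates a global solution once the field is strong enough. We also obtain uniform decay rates and justify the ideal limit up to the dissipation time.
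\end{abstract}

\maketitle

\section{Introduction}

The magnetohydrodynamic (MHD) equations describe a conducting fluid together with the magnetic field that it carries. In many plasmas the dissipation is very weak and strongly anisotropic, while the mean magnetic field is large. Kraichnan \cite{Kr} observed that such a field weakens the nonlinearity, because disturbances split into Alfv\'en waves that travel in opposite directions and meet only briefly.

Two separate mathematical theories address this stabilization. The first allows partial dissipation. It uses the dissipation to absorb the nonlinearity, so the admissible perturbations shrink to zero as the Reynolds number grows. The second uses the separation of Alfv\'en waves. It is uniform in the Reynolds number, but it requires the velocity and the magnetic field to diffuse in nearly the same way. We prove a uniform theorem for systems of the first kind.

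Our main example is the system with mixed partial dissipation of Wu and Zhu \cite{WuZhu}. Around the field $\alpha e$, with $\alpha>0$ and $|e|=1$, it reads
\begin{equation}\label{wz}
\begin{cases}
\p_t u+u\cdot\na u-(\p_1^2+\p_2^2)u+\na P=b\cdot\na b+\alpha\, e\cdot\na b,\\
\p_t b+u\cdot\na b-\p_3^2 b=b\cdot\na u+\alpha\, e\cdot\na u,\\
\na\cdot u=\na\cdot b=0,\qquad x\in\R^3 .
\end{cases}
\end{equation}
After a rotation and a rescaling, \eqref{wz} is a special case of
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\na u-\mu\na\cdot(A\na u)+\na P=b\cdot\na b+\p_1b,\\
\p_t b+u\cdot\na b-\mu\na\cdot(B\na b)=b\cdot\na u+\p_1u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u^{\rm in},b^{\rm in}).
\end{cases}
\end{equation}
Here $A$ and $B$ are constant symmetric positive semidefinite matrices, and $1/\mu$ is the Reynolds number based on the Alfv\'en speed. We assume:
\begin{itemize}
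\item[(H)] $A+B$ is positive definite, and neither of the forms $A\xi\cdot\xi$ and $B\xi\cdot\xi$ vanishes identically on the plane $\{\xi_1=0\}$.
\end{itemize}
Thus every direction is dissipated in at least one equation, and each equation has some dissipation across the field.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $A$ and $B$. We set $\jb x=(1+|x|^2)^{1/2}$ and fix $N=1000$, a value that we have not tried to optimize.

\begin{theorem}\label{main}
Assume {\rm(H)}. There is $\epsilon_0=\epsilon_0(A,B)>0$ such that the following holds for every $\mu\in(0,1]$. If $u^{\rm in}$ and $b^{\rm in}$ are divergence-free and
$$
\epsilon:=\|\jb x^2(u^{\rm in},b^{\rm in})\|_{H^N}\le\epsilon_0,
$$
then \eqref{mhd} has a unique global solution in $L^\infty_{\rm loc}([0,\infty);H^N)$. For all $t\ge0$ and $R\ge1$,
\begin{gather}
\|(u,b)(t)\|_{H^3}\lesssim\epsilon\big[(1+\mu t)^{-\frac34}+\mu^{\frac12}(1+\mu t)^{-\frac12}\big],\label{decay}\\
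\|(u\pm b)(t)\|_{L^2(|x_1\pm t|\ge R)}\lesssim\epsilon\big(R^{-\frac34}+\mu^{\frac12}\big).\label{local}
\end{gather}
\end{theorem}

Since $\epsilon_0$ does not depend on $\mu$, the theorem yields large solutions of \eqref{wz}, and it allows us to pass to ideal MHD.

\begin{corollary}\label{large}
Let $e\ne\pm e_3$. There is $c=c(e)>0$ such that \eqref{wz} has a unique global classical solution for all $\alpha\ge1$ and all divergence-free data with
$$
\|\jb x^2(u^{\rm in},b^{\rm in})\|_{H^N}\le c\,\alpha .
$$
\end{corollary}

\begin{corollary}\label{ideal}
Fix data as in Theorem \ref{main}, and let $(u^\mu,b^\mu)$ be the solution. The ideal system ($\mu=0$) has a global solution $(u^0,b^0)$ with these data. If $\mu T_\mu\to0$ as $\mu\to0$, then
$$
\sup_{0\le t\le T_\mu}\|(u^\mu-u^0,b^\mu-b^0)(t)\|_{L^2}\to0 .
$$
\end{corollary}

The linear dependence on $\alpha$ is the natural limit of a perturbation theory, since data of size $C\alpha$ can cancel the background field in a ball. Corollary \ref{ideal} fails for nonzero data if $T_\mu$ is a large multiple of $1/\mu$, by \eqref{decay} and the conservation of the ideal energy.

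Wu and Zhu \cite{WuZhu} proved stability in $H^3$ for \eqref{wz} with $\alpha e=e_1$. By scaling, their theorem covers data of size $c\mu^{3/2}$ in \eqref{mhd}. Other partial dissipations are treated in \cite{LWZ,LWZZ,LQZ}, and the viscous non-resistive system in \cite{LXZ,AZ,DZ}. The estimates in \cite{GWYY,GPWY} are uniform in some dissipation coefficients while the others stay fixed.

The uniform theory began with Bardos, Sulem and Sulem \cite{BSS} for ideal MHD. It was extended to equal Laplacian dissipation by He, Xu and Yu \cite{HXY} and by Cai and Lei \cite{CL}. Wei and Zhang \cite{WeiZ} allowed Laplacian dissipation with nearly equal coefficients.

Two recent papers give thresholds that grow with the field, for data in unweighted Sobolev spaces. Jiang, Ren and Zhou \cite{JRZ} treat arbitrary positive viscosity and resistivity. Wu, Yan, Zhu and Zhu \cite{WYZZ} treat a 2D system with horizontal dissipation. Both reach data of size $\alpha^{1/3}$. To our knowledge, Theorem \ref{main} is the first result uniform in the Reynolds number in which $u$ and $b$ are dissipated in different directions.

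Like the other uniform results, ours needs decay of the data, so it does not contain the $H^3$ theorem of \cite{WuZhu}. Hypothesis (H) excludes $A=0$, $B=0$, and the vertical field in \eqref{wz}. We do not address arbitrary data at a fixed field strength.

We now describe the proof. The Els\"asser variables $z^\pm=u\pm b$ satisfy
\begin{equation}\label{els}
(\p_t\mp\p_1)z^\pm+z^\mp\cdot\na z^\pm+\na P=\mu\na\cdot(A\na u\pm B\na b).
\end{equation}
Put $z=(z^+,z^-)$ and $r^\pm=x_1\pm t$. If $A=B$, then $z^\pm$ stays near its front $r^\pm=0$, and one can use weights that grow with $|r^\pm|$. If $A\ne B$, the dissipation continually reflects each wave into the other. This fills the region between the fronts with a wake of height about $\mu$. The wake acts back on the fronts for a time $1/\mu$, so its effect gains no power of $\mu$. Moreover, the reflection costs two derivatives, and the degenerate dissipation cannot recover them.

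We handle the wake with weights that are capped at a height depending on the frequency. Let
$$
\rho(r)=\jb r^{-3/2},\qquad k(r)=\rho(r)+\mu,\qquad \rho^\pm=\rho(r^\pm),\quad k^\pm=k(r^\pm).
$$
At frequency $2^j$ we give $z^\pm$ the weight $(\rho^\pm+\Theta\mu4^j)^{-1}$, with $\Theta$ a large constant. The cap is low enough that the reflection is absorbed by the flux of energy across the fronts. It is high enough that the action of the wake on the fronts is absorbed by the dissipation.

The flux comes from Alinhac's ghost weight \cite{Al}, which was used for MHD in \cite{CL}. Part of our ghost weight is built from the solution itself, in the spirit of the interaction estimates in \cite{DPZ,JRZ,WYZZ}. The high norms may grow slowly, while low norms decay. For the decay we split the Green function into damped waves and a remainder, as is customary for dissipative hyperbolic systems \cite{BHN}.

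To state the estimates, fix a time $T$ and let
$$
I_n=[(n-1)/\mu,\,n/\mu]\cap[0,T],\qquad n\ge1 .
$$
Write $x=(x_1,x')$ and define
\begin{gather*}
\|G\|_{\cS_n}^2=\int_{I_n}\!\int\frac{|G|^2}{k^+k^-}\,dx\,dt,\qquad
\|m\|_k^2=\int_\R\frac{m(r)^2}{k(r)}\,dr,\\
\|f\|_{\cF_n^\pm}^2=\sup_{t\in I_n}\int\frac{|f|^2}{k^\pm}\,dx
+\sup_{y\in\R}\int_{I_n}\!\int\rho(r^\mp-y)\frac{|f|^2}{k^\pm}\,dx\,dt .
\end{gather*}
An \emph{envelope} is a function $m\ge0$ on $\R$ with $m(r)\le(1+|r-r'|)^2m(r')$ for all $r,r'$. For example, $\phi_R*s$ is an envelope if $s\ge0$, $R\ge1$ and
$$
\phi_R(r)=R^{-1}(1+|r|/R)^{-2}.
$$
Let $[f]_n^\pm$ be the infimum of all $a$ for which there is an envelope $m$ with
$$
|f|\le m(r^\pm)+\mu a\quad\text{on }\R^3\times I_n,\qquad\|m\|_k\le a .
$$
The next lemma measures the interaction of opposite waves with no loss in $\mu$.

\begin{lemma}\label{bil}
For $0<\mu\le1$,
\begin{gather}
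\|fg\|_{\cS_n}\lesssim[f]_n^\pm\,\|g\|_{\cF_n^\mp},\qquad
\|fg\|_{L^1(\R^3\times I_n)}\lesssim\|f\|_{\cF_n^+}\|g\|_{\cF_n^-},\label{b1}\\
\Big\|\int_{I_n}\|G(r\mp t,\cdot,t)\|_{L^2_{x'}}\,dt\Big\|_k\lesssim\|G\|_{\cS_n},\qquad
\|\phi_R*s\|_k\lesssim R^{\frac14}\|s\|_k\quad(R\ge1).\label{b2}
\end{gather}
\end{lemma}

Let $G=z^+\otimes z^-$ and $F^\pm=z^\mp\cdot\na z^\pm$, so that $F^+=\operatorname{div}G$ and $F^-=\operatorname{div}G^{\mathsf T}$. We bootstrap the size of the nonlinearity,
$$
Q(T)=\sup_{n\ge1}n^{\frac{17}{16}}\Big(\|\jb\na^{20}G\|_{\cS_n}
+\sup_\xi\jb\xi^{20}\int_{I_n}|\widehat F(\xi,t)|\,dt\Big).
$$
Set $\delta=\epsilon+Q(T)$, and let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections. We shall find $\mu_0,\delta_0>0$, depending only on $A$ and $B$, such that $\mu\le\mu_0$ and $\delta\le\delta_0$ imply
\begin{gather}
n^{\frac78}[z^\pm]_n^\pm+n[\na z^\pm]_n^\pm+n^{\frac38}\|z^\pm\|_{\cF_n^\pm}\lesssim\delta,\label{L}\\
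\|\Delta_jz^\pm\|_{\cF_n^\pm}\lesssim\delta\,n^{\frac12}\,2^{-(N-1)j},\label{E}\\
Q(T)\lesssim\delta^2.\label{Q}
\end{gather}

Section \ref{s2} deduces Theorem \ref{main} and Corollary \ref{large} from these estimates and proves Lemma \ref{bil}. Section \ref{s3} proves \eqref{L} and Corollary \ref{ideal}. Sections \ref{s4} and \ref{s5} prove \eqref{E} and \eqref{Q}.

\section{Proofs of Theorem \ref{main}, Corollary \ref{large} and Lemma \ref{bil}}\label{s2}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $(u,b)(x/\mu_0,t/\mu_0)$ solve \eqref{mhd} with $\mu_0\mu$ in place of $\mu$, and this dilation changes $\epsilon$ by a bounded factor. We may therefore assume $\mu\le\mu_0$, and also $\epsilon>0$.

The dissipation is nonnegative and has constant coefficients. The usual energy method thus gives a unique maximal solution in $L^\infty_{\rm loc}([0,T^*);H^N)$, and $T^*<\infty$ is possible only if $\int_0^{T^*}\|\na z\|_{L^\infty}dt=\infty$.

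For fixed $\mu$ the weights $1/k^\pm$ are bounded. Hence $Q$ is finite and continuous on $[0,T^*)$, and $Q(0)=0$. Suppose that $Q(T)\le\epsilon$. If $2\epsilon_0\le\delta_0$, then \eqref{Q} gives $Q(T)\le C\epsilon^2$, which is at most $\epsilon/2$ when $\epsilon_0$ is small. By continuity, $Q(T)\le\epsilon$ for all $T<T^*$.

Thus $\delta\le2\epsilon$. The bound \eqref{H3}, obtained in the proof of \eqref{L}, is \eqref{decay}. It controls $\|\na z\|_{L^\infty}$, so $T^*=\infty$. Finally, \eqref{local} follows from the last term in \eqref{L}, because $k^\pm\le R^{-3/2}+\mu$ where $|r^\pm|\ge R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Write $(u,b)(x,t)=\alpha(\tilde u,\tilde b)(x,\alpha t)$ and rotate $e$ to $e_1$. This gives \eqref{mhd} with $\mu=1/\alpha$. Before the rotation, $A=I-e_3\otimes e_3$ and $B=e_3\otimes e_3$, so $A+B=I$. The form $A$ vanishes on no plane, and $B$ vanishes on $e^\perp$ only if $e=\pm e_3$. So (H) holds and Theorem \ref{main} applies.
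\end{proof}

\begin{proof}[Proof of Lemma \ref{bil}]
If $m$ is an envelope, then $m^2/k$ is comparable to its averages over unit intervals. Consequently
\begin{equation}\label{avg}
\frac{m^2}{k}(r)\lesssim\int\frac{m^2}{k}(y)\,\rho(r-y)\,dy .
\end{equation}
This gives $\|m(r^\pm)g\|_{\cS_n}\lesssim\|m\|_k\|g\|_{\cF_n^\mp}$. Since $k\ge\mu$ and $|I_n|\le1/\mu$, we also have $\|\mu g\|_{\cS_n}\le\|g\|_{\cF_n^\mp}$. The first inequality in \eqref{b1} follows. For the second, write
$$
|fg|=\Big(\frac{k^-}{k^+}\Big)^{\frac12}|f|\cdot\Big(\frac{k^+}{k^-}\Big)^{\frac12}|g|
$$
and apply the Cauchy--Schwarz inequality.

On the line $x_1=r\mp t$ we have $k^\pm=k(r)$ and $\int_{I_n}k^\mp dt=\int_{I_n}k(r\mp2t)\,dt\lesssim1$. The Cauchy--Schwarz inequality in $t$ gives the first inequality in \eqref{b2}.

For the last one, split $s=s'+s''$, where $s'$ is supported in $[-R,R]$ and $s''$ outside it. If $|r'|\ge R$, then $k(r')\le(1+|r-r'|/R)^{3/2}k(r)$. The function $(1+|r|/R)^{3/4}\phi_R(r)$ has bounded $L^1$ norm, so Young's inequality gives $\|\phi_R*s''\|_k\lesssim\|s\|_k$. On the other hand, $|\phi_R*s'|\le4\|s'\|_{L^1}\phi_R$, and
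$$
\|s'\|_{L^1}^2\|\phi_R\|_k^2\lesssim(1+\mu R)\|s\|_k^2\,\min\{R^{\frac12},(\mu R)^{-1}\}\lesssim R^{\frac12}\|s\|_k^2 .\qedhere
$$
\end{proof}

\section{Proofs of \eqref{L} and Corollary \ref{ideal}}\label{s3}

Let $\mathbb P$ be the Leray projector, and set
$$
p=\tfrac12(A+B)\xi\cdot\xi,\qquad q=\tfrac12(A-B)\xi\cdot\xi,\qquad\zeta=\xi_1/\mu .
$$
By (H), $|q|\le p$ and $p$ is comparable to $|\xi|^2$. Equation \eqref{els} gives
\begin{equation}\label{duh}
\hat z(t)=K(\mu t)\hat z^{\rm in}-\int_0^tK(\mu(t-t'))\,\widehat{\mathbb PF}(t')\,dt',
\end{equation}
where
$$
K(\tau)=e^{-\tau p}e^{\tau M},\qquad
M=\begin{pmatrix}i\zeta&-q\\-q&-i\zeta\end{pmatrix},\qquad M^2=(q^2-\zeta^2)I .
$$

\begin{proof}[Proof of \eqref{L}]
\emph{Step 1. The Green function.} Let
$$
\Lambda=\min\Big\{p,\ \frac{p^2-q^2+\zeta^2}{p}\Big\},\quad
\Pi^+=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad\Pi^-=I-\Pi^+,\quad
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
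$$
We split $K=K_V+K_W+K_Y$, where
$$
K_V=\sum_\pm e^{-\tau p\pm i\tau\zeta}\,\Pi^\pm,\qquad
K_W=\sum_\pm\pm e^{-\tau p\pm i\tau\zeta}\,\frac{\tau q^2\Pi^\pm-q\Sigma}{2(1+i\zeta)} .
$$
We claim that
\begin{equation}\label{K}
|K|\lesssim e^{-\tau\Lambda/4},\qquad|K_Y|\lesssim\jb\xi^6\jb\zeta^{-2}e^{-\tau\Lambda/4}.
\end{equation}

Suppose first that $|\zeta|\le2p$, and let $\sigma=\operatorname{Re}\sqrt{q^2-\zeta^2}\in[0,p]$. Since $|M|\le3p$,
$$
|K|\le e^{-\tau(p-\sigma)}\big(1+3p\min\{\tau,1/\sigma\}\big).
$$
If $\sigma\le p/2$, this is $\lesssim e^{-\tau p/4}$. Otherwise it is at most $7e^{-\tau(p-\sigma)}$, and $p-\sigma=(p^2-q^2+\zeta^2)/(p+\sigma)\ge\Lambda/2$.

Suppose next that $|\zeta|\ge2p$, and let $\Omega=\zeta\sqrt{1-q^2/\zeta^2}$. Then
$$
e^{\tau M}=\sum_\pm e^{\pm i\tau\Omega}\,\frac12\Big(I\pm\frac M{i\Omega}\Big)
$$
is bounded, which completes the first estimate in \eqref{K}. In this region Taylor's formula gives
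\begin{align*}
e^{\pm i\tau\Omega}&=e^{\pm i\tau\zeta}\Big(1\pm\frac{\tau q^2}{2i\zeta}\Big)+O\Big((1+\tau p)^2\frac{p^2}{\zeta^2}\Big),\\
\frac12\Big(I\pm\frac M{i\Omega}\Big)&=\Pi^\pm\mp\frac{q\Sigma}{2i\zeta}+O\Big(\frac{p^2}{\zeta^2}\Big).
\end{align*}
Together with $|(i\zeta)^{-1}-(1+i\zeta)^{-1}|\le\zeta^{-2}$, this proves the second estimate when $|\zeta|\ge1+2p$. When $|\zeta|\le1+2p$, each of $K,K_V,K_W$ is $O(\jb\xi^2e^{-\tau\Lambda/4})$, and $1\lesssim\jb\xi^4\jb\zeta^{-2}$. So \eqref{K} holds in all cases.

Inserting the splitting of $K$ in \eqref{duh} gives
$$
z=V+W+Y .
$$
The fields $V^\pm,W^\pm,Y^\pm$ are divergence-free.

\emph{Step 2. Bounds for $V$ and $W$.} Let $R=\sqrt{1+\tau}$ and $|\beta|\le6$. Consider the operator
$$
\p^\beta\jb\na^{-20}e^{-\tau p(D)}\,\mathbb P\operatorname{div}.
$$
Its part at frequencies $|\xi|\sim\lambda$ has a kernel bounded by $C\lambda^{4+|\beta|}(1+\lambda R)^{-20}(1+\lambda|x|)^{-20}$. Summing over $\lambda\in2^{\mathbb Z}$, we see that the full kernel $\mathcal K$ is $O((R+|x|)^{-4-|\beta|})$. Therefore
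\begin{equation}\label{ker}
\|\mathcal K(x_1,\cdot)\|_{L^1_{x'}}\lesssim R^{-1-|\beta|}\phi_R(x_1),\qquad
\|\mathcal K(x_1,\cdot)\|_{L^2_{x'}}\lesssim R^{-2-|\beta|}\phi_R(x_1).
\end{equation}

Define
$$
s_l^\pm(r)=\int_{I_l}\|\jb\na^{20}G(r\mp t,\cdot,t)\|_{L^2_{x'}}\,dt .
$$
The data have the same form as the source, because $v=\mathbb P\operatorname{div}(x\otimes v)$ for divergence-free $v$. We account for them by adding $\|\jb\na^{20}(x\otimes z^{\rm in})(r,\cdot)\|_{L^2_{x'}}$ to $s_1^\pm$. By \eqref{b2}, $\|s_l^\pm\|_k\lesssim\delta l^{-17/16}$.

Fix $n$, put $R_l=\sqrt{1+n-l}$, and introduce the envelopes
$$
m_i^\pm=\sum_{l=1}^nR_l^{-1-i}\,\phi_{R_l}*s_l^\pm,\qquad i=0,1,2 .
$$
Again by \eqref{b2}, $\|m_i^\pm\|_k\lesssim\delta\sum_{l\le n}(1+n-l)^{-3/8-i/2}\,l^{-17/16}$. Hence
\begin{equation}\label{m}
\|m_0^\pm\|_k\lesssim\delta n^{-\frac38},\qquad
\|m_1^\pm\|_k\lesssim\delta n^{-\frac78},\qquad
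\|m_2^\pm\|_k\lesssim\delta n^{-\frac{17}{16}} .
\end{equation}

For $\tau=\mu t$, the multiplier $e^{\pm i\tau\zeta}$ is the translation $x_1\mapsto x_1\pm t$. If $t\in I_n$, $t'\in I_l$ and $t'\le t$, then $1+\mu(t-t')$ is comparable to $R_l^2$. So \eqref{ker} and Young's inequality in $x'$ give, for $t\in I_n$,
\begin{equation}\label{V}
\|\na^iV^\pm\|_{L^2_{x'}}\lesssim m_i^\pm(r^\pm)\quad(i\le2),\qquad
\|\na^iV^\pm\|_{L^\infty_{x'}}\lesssim m_{i+1}^\pm(r^\pm)\quad(i\le1).
\end{equation}

In $K_W$, each of the factors $q$ and $\tau q^2$ gains $R^{-2}$ in \eqref{ker}. The factor $(1+i\zeta)^{-1}$ is convolution in $x_1$ with $\mu e^{-\mu x_1}1_{x_1>0}$. Thus
$$
\|\na^iW\|_{L^2_{x'}\cap L^\infty_{x'}}\lesssim\sum_\pm\big(\mu e^{-\mu|\cdot|}*m_2^\pm\big)(r^\pm),\qquad i\le2 .
$$
Since $e^{-\mu|\cdot|}*k\lesssim1$, we have $(e^{-\mu|\cdot|}*m)^2\lesssim e^{-\mu|\cdot|}*(m^2/k)$. With the notation
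$$
|f|_n=\sup_{t\in I_n}\big(\mu^{-1}\|f\|_{L^\infty_{x_1}L^2_{x'}}+\mu^{-\frac12}\|f\|_{L^2}\big),
$$
we conclude that
\begin{equation}\label{W}
|\na^iW|_n+\mu^{-1}\|\na^iW\|_{L^\infty(\R^3\times I_n)}\lesssim\delta n^{-\frac{17}{16}},\qquad i\le2 .
\end{equation}

\emph{Step 3. Bounds for $Y$.} Restrict the forms $A$ and $B$ to $\{\xi_1=0\}$. By (H) the ranges of the two restrictions are nonzero and span that plane. So there are independent linear forms $\ell_2,\ell_3$ in $\xi'=(\xi_2,\xi_3)$ with
$$
\ell_2^2\lesssim A\xi\cdot\xi+\xi_1^2,\qquad\ell_3^2\lesssim B\xi\cdot\xi+\xi_1^2 .
$$
Let $d_1=|\xi|$, $d_2=|\zeta|+|\ell_2|$ and $d_3=|\zeta|+|\ell_3|$. We have $|\xi_1|\le|\zeta|$ and $(p^2-q^2)/p\ge\min\{A\xi\cdot\xi,B\xi\cdot\xi\}$. Therefore $\Lambda'=\Lambda/\jb\xi^2$ satisfies
$$
\jb\xi^{-4}\min_id_i^2\lesssim\Lambda'\lesssim1 .
$$
Splitting the sum at $l=n/2$, we get
$$
\sum_{l\le n}e^{-(n-l)\Lambda'/4}\,l^{-\frac{17}{16}}
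\lesssim e^{-n\Lambda'/8}+n^{-\frac{17}{16}}\min\{n,1/\Lambda'\}\lesssim(1+n\Lambda')^{-\frac{17}{16}} .
$$
Also $\jb\xi^{20}|\hat z^{\rm in}|\lesssim\epsilon$. It follows from \eqref{duh}, \eqref{K} and the definition of $Q$ that, on $I_n$,
\begin{equation}\label{Yhat}
|\hat Y|+\jb\zeta^{-2}|\hat z|\lesssim\delta\sum_{i=1}^3\Phi_i,\qquad
\Phi_i=\jb\xi^{-8}\jb\zeta^{-2}(1+nd_i^2)^{-\frac{17}{16}} .
\end{equation}

We integrate in the coordinates $(\zeta,\ell_2,\ell_3)$, noting that $d\xi=\mu\,d\zeta\,d\xi'$. Each $d_i$ dominates two of these three coordinates, so
\begin{equation}\label{Phi}
\int\big(\jb\xi\Phi_i+\jb\zeta^2\Phi_i^2\big)\,d\zeta\,d\xi'\lesssim n^{-1}.
\end{equation}
This gives
\begin{equation}\label{Y}
\sup_{t\in I_n}\|Y\|_{W^{1,\infty}}\lesssim\mu\delta n^{-1},\qquad|Y|_n\lesssim\delta n^{-\frac12}.
\end{equation}
The bound for $\hat z$ gives in the same way
\begin{equation}\label{H3}
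\sup_{t\in I_n}\|z\|_{H^3}\lesssim\delta\big(n^{-\frac34}+\mu^{\frac12}n^{-\frac12}\big),
\end{equation}
where the term $i=1$ is integrated directly in $\xi$.

\emph{Step 4. Conclusion.} Since $k\ge\mu$, we have $\|f\|_{\cF_n^\pm}\lesssim|f|_n$. If $\|f\|_{L^2_{x'}}\le m(r^\pm)$, then integration in $(r^+,r^-)$ gives $\|f\|_{\cF_n^\pm}\lesssim\|m\|_k$. Now \eqref{L} follows from \eqref{m}, \eqref{V}, \eqref{W} and \eqref{Y}. For later use we note that $U=V+W$ satisfies
\begin{equation}\label{U}
\|U^\pm\|_{\cF_n^\pm}\lesssim\delta n^{-\frac38},\qquad
\|\na U^\pm\|_{\cF_n^\pm}+\|\na^2U^\pm\|_{\cF_n^\pm}\lesssim\delta n^{-\frac78}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideal}]
By \eqref{decay} and the $L^2$ estimate for differences, $\|(z^\mu-z^{\mu'})(t)\|_{L^2}\lesssim(\mu+\mu')e^{Ct}$. So $z^\mu$ converges on bounded time intervals to a global ideal solution $z^0$, which is bounded in $H^3$.

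Let $1\le t_0\le t\le1/\mu$. One of $|r^+|$ and $|r^-|$ is at least the current time, so along any line $r^\pm=\text{const}$,
$$
\int_{t_0}^tk^+k^-\,dt'\lesssim\int_{t_0}^tk(t')\,dt'\lesssim t_0^{-\frac12}+\mu t .
$$
By \eqref{ker} and the Cauchy--Schwarz inequality along these lines, the source on $[t_0,t]$ contributes $O(t_0^{-1/4}+(\mu t)^{1/2})$ to $V(t)$ in $L^2$. By \eqref{W} and \eqref{Y}, $\|z^\mu-V\|_{L^2}\lesssim\mu^{1/2}$. The operator $e^{-\mu(t-t_0)p(D)}$ changes $z^\mu(t_0)$ by $O(\mu t)$ in $L^2$. Altogether,
$$
\|z^{\mu,\pm}(\cdot,t)-z^{\mu,\pm}(\cdot\pm(t-t_0)e_1,t_0)\|_{L^2}\lesssim t_0^{-\frac14}+(\mu t)^{\frac12}.
$$
The same bound holds in the limit $\mu=0$. Hence $\limsup_{\mu\to0}\sup_{t\le T_\mu}\|z^\mu-z^0\|_{L^2}\lesssim t_0^{-1/4}$, and we let $t_0\to\infty$.
\end{proof}

\section{Proof of \eqref{E}}\label{s4}

We write $f_j=\Delta_jf$ and $f_{\le j}=\sum_{i\le j}f_i$. For $j\ge1$, the spectrum of $f_j$ lies in $2^{j-1}\le|\xi|\le2^{j+1}$.

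A weight $w=w(x_1)\ge0$ is \emph{temperate} if $w(x_1)\lesssim\jb{x_1-y_1}^{10}w(y_1)$, uniformly in all parameters. Convolution with
$$
\chi_j(x)=2^{3j}\jb{2^jx}^{-100}
$$
is then bounded on $L^2(w\,dx)$, uniformly in $j\ge0$. It is likewise bounded on $\cS_n$ and $\cF_n^\pm$. So Bernstein's inequalities hold in these spaces. In particular,
\begin{equation}\label{bern}
4^j\int w|f_j|^2\lesssim\int w|\na f_j|^2\lesssim4^j\int w|f_j|^2,\qquad j\ge1 .
\end{equation}

\begin{proof}[Proof of \eqref{E}]
We use large constants $\Theta\ge1$ and $j_0\ge5$ and a small constant $\varsigma\in(0,1)$. Until they are fixed in Step 5, implicit constants do not depend on them.

\emph{Step 1. The weights.} Fix $n$ and set $a=\delta/n$. A function of one variable with a superscript $\pm$ is evaluated at $r^\pm$. By \eqref{L} there are envelopes $m^\pm,\tilde m^\pm$ with $\|m^\pm\|_k\lesssim a$ and $\|\tilde m^\pm\|_k\lesssim\delta n^{-7/8}$ such that, on $I_n$,
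$$
|\na z^\pm|\lesssim\Gamma^\pm:=m^\pm+\mu a,\qquad|z^\pm|\lesssim\tilde m^\pm+\mu\delta n^{-\frac78}.
$$
The functions
$$
\psi^\pm=\frac{(m^\pm)^2}{a\,k}+\frac{(\tilde m^\pm)^2}{\delta\,k}
$$
are temperate, and $\|\psi^\pm\|_{L^1}+\|\psi^\pm\|_{L^\infty}\lesssim a$ by \eqref{avg}. Moreover,
\begin{equation}\label{psi}
(\Gamma^\pm)^2\lesssim a\,k^\pm(\psi^\pm+\mu a),\qquad|z^\pm|^2\lesssim\delta\,k^\pm(\psi^\pm+\mu a).
\end{equation}

For $\vartheta\in\{0,1\}$ and $y\in\R$, put $\varphi^\pm=\rho+\psi^\pm+\vartheta\rho(\cdot-y)$ and define the ghost weight
$$
g=\exp\Big(-\int_{-\infty}^{r^+}\varphi^+(r)\,dr-\int_{r^-}^\infty\varphi^-(r)\,dr\Big).
$$
Then $1\lesssim g\le1$ and $(\p_t\mp\p_1)g=-2\varphi^\mp g$. Next let
$$
\kappa_j=\Theta\mu4^j,\qquad h_j^\pm=\frac1{\rho^\pm+\kappa_j},\qquad\underline h_j=\min\{h_j^+,h_j^-\}.
$$
The weights $h_j^\pm$ are temperate, and we often drop the index $j$. We shall use repeatedly that
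$$
\rho^\pm h^\pm\le k^\pm h^\pm\le1,\qquad\kappa h^\pm\le1 .
$$
Since $|\rho'|\lesssim\rho$,
\begin{equation}\label{Xi}
|\na(gh^\pm)|\lesssim h^\pm\Xi^\pm,\qquad\Xi^\pm:=\rho^\pm h^\pm+\rho^++\rho^-+a+\vartheta\lesssim1 .
\end{equation}

Let $\gamma_j^2=A\na u_j:\na u_j+B\na b_j:\na b_j$. For $j\ge j_0$ we consider
\begin{align*}
E_j&=\frac12\sum_\pm\int gh^\pm|z_j^\pm|^2,&
\cX_j&=\sum_\pm\int\varphi^\mp h^\pm|z_j^\pm|^2,\\
\cD_j&=\mu\int\underline h\,\gamma_j^2,&
\cT_j&=\kappa\sum_\pm\int\rho^\pm(h^\pm)^2|z_j^\pm|^2 .
\end{align*}
These are the energy, the flux, the dissipation, and a term that measures each wave at its own front. Apply $\Delta_j\mathbb P$ to \eqref{els} and multiply by $gh^\pm z_j^\pm$. This gives
\begin{equation}\label{id}
\frac{d}{dt}E_j+\sum_\pm\int g\varphi^\mp h^\pm|z_j^\pm|^2=J_1+J_2+J_3,
\end{equation}
where
\begin{align*}
J_1&=-\mu\sum_\pm\int\na(gh^\pm z_j^\pm):(A\na u_j\pm B\na b_j),\\
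J_2&=\frac12\sum_\pm\int z^\mp\cdot\na(gh^\pm)\,|z_j^\pm|^2,\\
J_3&=\sum_\pm\int gh^\pm z_j^\pm\cdot[z^\mp\cdot\na,\Delta_j\mathbb P]z^\pm .
\end{align*}

\emph{Step 2. Each wave is fully dissipated at its own front.} We show that
\begin{equation}\label{T}
\cT_j\lesssim\Theta\cD_j+\cX_j .
\end{equation}
By symmetry it suffices to treat the sign $+$. Since $1=(\rho^-+\kappa)h^-$,
$$
\kappa\rho^+(h^+)^2\le\rho^-h^++\kappa w,\qquad w:=\kappa\rho^+(h^+)^2h^- .
$$
The weight $w$ is temperate, with $w\le\underline h$ and $\kappa w\le\rho^+h^-$. We have $z^+=2u-z^-=2b+z^-$, and $A+B$ is positive definite. Hence
$$
|\na z_j^+|^2\lesssim A\na z_j^+:\na z_j^++B\na z_j^+:\na z_j^+\lesssim\gamma_j^2+|\na z_j^-|^2 .
$$
Using \eqref{bern} twice, we obtain
$$
\kappa\int w|z_j^+|^2\lesssim\kappa4^{-j}\int\underline h\,\gamma_j^2+\int\rho^+h^-|z_j^-|^2\le\Theta\cD_j+\cX_j .
$$
This proves \eqref{T}.

\emph{Step 3. The terms $J_1$ and $J_2$.} We have
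$$
\sum_\pm\na z_j^\pm:(A\na u_j\pm B\na b_j)=2\gamma_j^2,\qquad|A\na u_j|+|B\na b_j|\lesssim\gamma_j .
$$
In the part of $J_1$ where the derivative falls on $z_j^\pm$, write $h^\pm=\underline h+(h^\pm-\underline h)$. Young's inequality and \eqref{Xi} give
$$
J_1\le-c\,\cD_j+C\mu\sum_\pm\int\frac{(h^\pm-\underline h)^2}{\underline h}|\na z_j^\pm|^2+C\cR_j,
$$
where
$$
\cR_j=\mu\sum_\pm\int\frac{(h^\pm\Xi^\pm)^2}{\underline h}|z_j^\pm|^2 .
$$

The middle term is the cost of the reflection. Where $h^-\ge h^+$, we have $h^--h^+\le\rho^+h^+h^-$. Therefore
$$
\frac{(h^--\underline h)^2}{\underline h}\le(\rho^+)^2h^+(h^-)^2\le\frac{\rho^+h^-}{\kappa},
$$
and likewise with the signs exchanged. Since $\mu4^j/\kappa=1/\Theta$, \eqref{bern} yields
\begin{equation}\label{J1}
J_1\le-c\,\cD_j+C\Theta^{-1}\cX_j+C\cR_j .
\end{equation}

To bound $\cR_j$, use $1/\underline h\le1/h^++\rho^-$ and $\rho^+\le(1+\kappa)\rho^+h^+$. These give
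$$
\mu\frac{(h^+\Xi^+)^2}{\underline h}\lesssim\Big(\mu+\frac\mu\kappa\Big)\big(\rho^-h^++\kappa\rho^+(h^+)^2\big)+\mu(a+\vartheta)h^+ .
$$
Hence, by \eqref{T},
\begin{equation}\label{R}
\cR_j\lesssim(\Theta\mu+4^{-j})(\cX_j+\cD_j)+\mu(a+\vartheta)E_j .
\end{equation}

By \eqref{psi}, $|z^\mp|\,\Xi^\pm\lesssim\varsigma(\psi^\mp+\mu a)+\varsigma^{-1}\delta k^\mp(\Xi^\pm)^2$. Thus
\begin{equation}\label{J2}
|J_2|\lesssim\varsigma(\cX_j+\mu aE_j)+\varsigma^{-1}\delta(\cX_j+\cR_j).
\end{equation}

\emph{Step 4. The term $J_3$.} Let $f_j^\pm=\sum_{i\ge j-3}(|z_i^\pm|+\chi_j*|z_i^\pm|)$. We claim that
\begin{equation}\label{comm}
\big|[z^\mp\cdot\na,\Delta_j\mathbb P]z^\pm\big|\lesssim\Gamma^\mp f_j^\pm+\Gamma^\pm f_j^\mp .
\end{equation}
The operator $\Delta_j\mathbb P$ has a Schwartz kernel at scale $2^{-j}$. Split $z^\mp=v+v'$ with $v=z^\mp_{\le j-4}$. The commutator with $v\cdot\na$ involves only the blocks $z_i^\pm$ with $|i-j|\le3$. For these blocks $|\na z_i^\pm|\lesssim2^j\chi_j*|z_i^\pm|$, while
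$$
|v(x)-v(\tilde x)|\lesssim|x-\tilde x|\jb{x-\tilde x}^2\,\Gamma^\mp(x).
$$
This gives the first term in \eqref{comm}. The terms $v'\cdot\na z_j^\pm$ and $\Delta_j\mathbb P(v'\cdot\na z^\pm)$ are each $O(\Gamma^\pm f_j^\mp)$, because $|\na z^\pm|\lesssim\Gamma^\pm$ and $\Gamma^\pm$ is an envelope. So \eqref{comm} holds.

By \eqref{psi} and Young's inequality,
\begin{align*}
h^+\Gamma^-f_j^+|z_j^+|&\lesssim\varsigma(\psi^-+\mu a)h^+(f_j^+)^2+\varsigma^{-1}a\,k^-h^+|z_j^+|^2,\\
h^+\Gamma^+f_j^-|z_j^+|&\lesssim\varsigma(\psi^++\mu a)h^-(f_j^-)^2+\varsigma^{-1}a\,\frac{k^+(h^+)^2}{h^-}|z_j^+|^2 .
\end{align*}
The second line contains the action of the wake on the front. Its last weight satisfies
$$
\frac{k^+(h^+)^2}{h^-}=k^+(h^+)^2(\rho^-+\kappa)\le\rho^-h^++\mu h^++\kappa\rho^+(h^+)^2 .
$$
The other sign is symmetric. Using \eqref{T}, we get
\begin{equation}\label{J3}
|J_3|\lesssim\varsigma\sum_\pm\int(\psi^\mp+\mu a)h_j^\pm(f_j^\pm)^2+\varsigma^{-1}a\,(\cX_j+\Theta\cD_j+\mu E_j).
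\end{equation}

\emph{Step 5. Summation.} Let $\mathcal E=\sum_{j\ge j_0}4^{Nj}E_j$ and $\cX=\sum_{j\ge j_0}4^{Nj}\cX_j$. Both are finite, since $z\in H^N$ and the weights are bounded for fixed $\mu$.

For $i\ge j-3$ we have $h_j^\pm\lesssim4^{i-j}h_i^\pm$, and the weights $(\psi^\mp+\mu a)h_j^\pm$ are temperate. Minkowski's inequality and Young's inequality for sequences give
$$
\sum_{j\ge j_0}4^{Nj}\sum_\pm\int(\psi^\mp+\mu a)h_j^\pm(f_j^\pm)^2\lesssim\cX+\mu a\mathcal E+\mathcal L .
$$
Here $\mathcal L$ is the contribution of the blocks $j_0-3\le i<j_0$. Since $h_i^\pm\le1/k^\pm$, \eqref{avg} and \eqref{L} show that
$$
\int_{I_n}\mathcal L\,dt\lesssim4^{Nj_0}\,a\sum_\pm\|z^\pm\|_{\cF_n^\pm}^2\lesssim4^{Nj_0}\delta^3 .
$$

We now fix $\varsigma$ small and $\Theta$, $j_0$ large, and then choose $\mu_0$ and $\delta_0$ small. The multiples of $\cD_j$ and $\cX_j$ in \eqref{J1}, \eqref{R}, \eqref{J2} and \eqref{J3} are then absorbed, and \eqref{id} gives
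\begin{equation}\label{en}
\frac{d}{dt}\mathcal E+c\,\cX\le C\mu(a+\vartheta)\mathcal E+C\mathcal L\qquad\text{on }I_n .
\end{equation}

Let $\mathcal E^0$ be the energy $\mathcal E$ formed with $\rho$ in place of $\varphi^\pm$. It does not depend on $n$. Since $h_j^\pm\le\jb{x_1}^2$ at $t=0$, Plancherel's theorem gives $\mathcal E^0(0)\lesssim\epsilon^2$.

Take first $\vartheta=0$. Then $e^{-Ca}\mathcal E^0\le\mathcal E\le\mathcal E^0$, and \eqref{en} gives
$$
\sup_{I_n}\mathcal E^0\le e^{C\delta/n}\,\mathcal E^0\big((n-1)/\mu\big)+C\delta^3 .
$$
We may assume $C\delta_0\le\frac12$. Iteration then yields $\sup_{I_n}\mathcal E^0\lesssim\delta^2\sum_{l\le n}(n/l)^{1/2}\lesssim\delta^2n$.

Take next $\vartheta=1$. Then \eqref{en} gives $\int_{I_n}\cX\,dt\lesssim\delta^2n$, uniformly in $y$. Since $1/k^\pm\le\Theta4^jh_j^\pm$, these two bounds prove \eqref{E} for $j\ge j_0$. For $j<j_0$, it follows from \eqref{L}.
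\end{proof}

\section{Proof of \eqref{Q}}\label{s5}

\begin{proof}[Proof of \eqref{Q}]
\emph{Step 1. The weighted norm of $G$.} Write
$$
G=\sum_{j\ge0}\big(z^+_{\le j}\otimes z_j^-+z_j^+\otimes z^-_{\le j-1}\big).
$$
The $j$th term has frequencies $\lesssim2^j$, and $[z^\pm_{\le j}]_n^\pm\lesssim[z^\pm]_n^\pm$. By \eqref{L} and \eqref{E},
$$
\|z_j^\pm\|_{\cF_n^\pm}\lesssim\delta\big(n^{-\frac38}\big)^{\frac{39}{40}}\big(n^{\frac12}2^{-999j}\big)^{\frac1{40}}\le\delta\,n^{-\frac13}2^{-24j}.
$$
Bernstein's inequality and \eqref{b1} now give
\begin{equation}\label{QS}
\|\jb\na^{20}G\|_{\cS_n}\lesssim\sum_j2^{20j}\cdot\delta n^{-\frac78}\cdot\delta n^{-\frac13}2^{-24j}\lesssim\delta^2n^{-\frac{17}{16}} .
\end{equation}

\emph{Step 2. The Fourier transform of $F$.} We prove that
\begin{equation}\label{QF}
\sup_\xi\int_{I_n}|\widehat F(\xi,t)|\,dt\lesssim\delta^2n^{-\frac98}\sqrt{\log(2n)} .
\end{equation}
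Recall that $z=U+Y$, and write
$$
F^\pm=z^\mp\cdot\na U^\pm+U^\mp\cdot\na Y^\pm+Y^\mp\cdot\na Y^\pm=:F_1+F_2+F_3 .
$$
By \eqref{b1}, \eqref{L} and \eqref{U}, $\|F_1\|_{L^1(\R^3\times I_n)}\lesssim\delta^2n^{-5/4}$.

For $F_2$, let a tilde denote the Fourier transform in $x'$. Then
$$
|\widehat{F_2}|\lesssim\int\big\|(k^\mp)^{-\frac12}\,\widetilde{U^\mp}(\cdot,\xi')\big\|_{L^2_{x_1}}d\xi'\;
\sup_{\xi'}\big\|(k^\mp)^{\frac12}\,\widetilde{\na Y}(\cdot,\xi')\big\|_{L^2_{x_1}} .
$$
Apply the Cauchy--Schwarz inequality to the first factor, with the weight $n^{-1}+|\xi'|^2+|\xi'|^4$. By \eqref{U}, this factor is $\lesssim\delta n^{-7/8}\sqrt{\log(2n)}$. For the second factor, \eqref{Yhat} gives
$$
\big\|(k^\mp)^{\frac12}\widetilde{\na Y}\big\|_{L^2_{x_1}}
\lesssim\|\widetilde{\na Y}\|_{L^\infty_{x_1}}+\mu^{\frac12}\|\widetilde{\na Y}\|_{L^2_{x_1}}
\lesssim\mu\big\|\jb\zeta|\xi|\hat Y\big\|_{L^2_\zeta}\lesssim\mu\delta n^{-\frac14}.
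$$
Here we used $|\xi|\Phi_1\lesssim n^{-1/2}\jb\zeta^{-2}$ and $d_2,d_3\ge|\zeta|$. Since $|I_n|\le1/\mu$, the term $F_2$ satisfies \eqref{QF}.

For $F_3$ we use that $Y^\mp$ is divergence-free. With $\omega=\xi-\eta$, \eqref{Yhat} gives
$$
\int_{I_n}|\widehat{F_3}(\xi,t)|\,dt\lesssim\delta^2\sum_{i,l=1}^3H_{il},\qquad
H_{il}=\frac1\mu\int\frac{|\eta\times\omega|}{|\eta|}\,\Phi_i(\eta)\Phi_l(\omega)\,d\eta .
$$
Up to a constant, $d\eta/\mu$ is Lebesgue measure in the coordinates $(\zeta,\ell_2,\ell_3)$. There are three cases.

If $l=1$, then $|\omega|\Phi_1(\omega)\lesssim n^{-1/2}$, and \eqref{Phi} gives $H_{i1}\lesssim n^{-3/2}$.

If $l\ne1$ and $i\ne l$, then $d_i$ dominates two of the coordinates and $d_l$ dominates the third. We integrate $\Phi_i(\eta)$ in the first two and $|\omega|\Phi_l(\omega)$ in the third. This gives $H_{il}\lesssim n^{-1}n^{-1/2}$.

If $i=l=2$, both frequencies concentrate near the line $\{\xi_1=\ell_2=0\}$, and the distance to this line is $\lesssim d_2$. Hence $|\eta\times\omega|\lesssim|\eta|d_2(\omega)+|\omega|d_2(\eta)$. Since also $|\eta\times\omega|\le|\eta||\omega|$,
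$$
\frac{|\eta\times\omega|}{|\eta|}\lesssim d_2(\omega)+|\omega|\,\frac{d_2(\eta)^{1/2}}{|\ell_3(\eta)|^{1/2}} .
$$
The first term contributes $O(n^{-3/2})$, because $d_2\Phi_2\lesssim n^{-1/2}$. In the second term, $d_2(\eta)^{1/2}\Phi_2(\eta)\lesssim n^{-1/4}\jb{\ell_3(\eta)}^{-8}$. The integral of $|\omega|\Phi_2(\omega)$ in $(\zeta,\ell_2)$ is $O(n^{-1})$, and $|\ell_3|^{-1/2}\jb{\ell_3}^{-8}$ is integrable. So $H_{22}\lesssim n^{-5/4}$. The case $i=l=3$ is the same, and \eqref{QF} follows.

\emph{Step 3. Interpolation.} By \eqref{E}, $\|\p^\beta z^\pm\|_{\cF_n^\pm}\lesssim\delta n^{1/2}$ for $|\beta|\le N-2$. The Leibniz rule and \eqref{b1} then give
$$
\jb\xi^{N-3}\int_{I_n}|\widehat F|\,dt\lesssim\sum_{|\beta|\le N-2}\|\p^\beta G\|_{L^1(\R^3\times I_n)}\lesssim\delta^2n .
$$
We take the geometric mean of this bound and \eqref{QF}, with weight $\theta=20/997$ on this bound. Since $\frac98(1-\theta)-\theta>1.08>\frac{17}{16}$, we obtain
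$$
\sup_\xi\jb\xi^{20}\int_{I_n}|\widehat F|\,dt\lesssim\delta^2n^{-\frac{17}{16}} .
$$
Together with \eqref{QS}, this proves \eqref{Q}.
\end{proof}

\end{document}
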